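\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmagain}{Theorem \ref{char}}
\newtheorem*{coragain}{Corollary \ref{summable}}

\newcommand{\OHD}{\mathcal{O}_{HD}}
\DeclareMathOperator{\acc}{acc}

\begin{document}

\title{A short proof of Carmesin's characterization of the networks admitting non-constant harmonic functions of finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Carmesin's theorem that a connected locally finite network carries a non-constant harmonic function of finite energy exactly when two of its transient subnetworks can be separated by a potential of finite energy. One implication follows from an explicit formula for a flow, the other from a single orthogonal projection.

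The proof also applies to networks that are not locally finite, provided the conductances at each vertex have finite sum.
\end{abstract}

\section{Introduction}

A basic question about an infinite electrical network is whether it carries a non-constant harmonic function of finite energy. The networks that do not form the class $\OHD$ \cite{LP,Soardi}. Carmesin \cite{C} characterized this class, and the aim of this note is to prove his theorem directly from the definitions.

\medskip

As an illustration, take a ladder: two rays $A$ and $B$ joined by rungs. If the resistances along both rays have finite sum, then a flow of finite energy can come in from infinity along $A$, cross one rung, and leave along $B$. If the conductances of the rungs have finite sum, then the potential that is $0$ on $A$ and $1$ on $B$ has finite energy. The theorem says that these two features together produce a non-constant harmonic function of finite energy, and that every network with such a function has a pair $A,B$ of this kind. We write $G/A/B$ for $G$ with $A$ contracted to one vertex and $B$ to another.

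\begin{thm}[Carmesin \cite{C}]\label{char}
Let $(G,r)$ be a connected locally finite network. Then $(G,r)\notin\OHD$ if and only if it has vertex-disjoint transient subnetworks $A$ and $B$ for which some potential $\rho$ of finite energy on $G/A/B$ satisfies $\rho(A)\neq\rho(B)$.
\end{thm}

For the forward implication, Carmesin defines $A$ and $B$ by monotone paths, shows them to be disjoint by Kirchhoff's cycle law, and finds a flow in each by minimizing energy subject to a system of inequalities. We take for $A$ and $B$ a sublevel set and a superlevel set of the harmonic function $h$, and write the flow down. It is the gradient of $h$ multiplied by a hitting probability. No minimization or approximation is needed.

The ingredients of this formula are familiar. The random walk that follows a flow is a standard device \cite[Chapter~3]{LP}, and splitting a flow proportionally at each vertex is used to trace power through electrical grids \cite{Bialek}. We are not aware of their earlier use for Theorem~\ref{char}. Level sets are the usual tool in the related characterizations by massive sets, for manifolds \cite{Grig} and for graphs \cite{HS,Hao}; see also \cite{BBS} for metric measure spaces. Their transience could also be deduced from two classical theorems: that superharmonic functions of finite energy on a recurrent network are constant \cite{Soardi,Schmidt}, and T.~Lyons's flow criterion \cite{TL}. Our formula replaces both.

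For the backward implication, Carmesin changes finitely many resistances until the free and the wired current differ, and proves that such changes preserve $\OHD$. The shortest earlier argument we know is due to Carmesin and Georgakopoulos \cite[Section~3]{CG}, who work with unit resistances and rely on \cite{C} for the forward implication. They modify $A$ and $\rho$ to obtain a source-free flow whose support meets that of the gradient of $\rho$ in exactly one edge, and decompose this flow using the cycle space and the star space. The idea of pairing a source-free flow with $\rho$ and projecting is theirs, and our proof of this implication is a trimmed version of it. It leaves $A$ and $\rho$ as they are and needs neither of the two spaces.

\medskip

Since we never exhaust $G$ by finite networks, local finiteness plays almost no role, and the proof also gives:

\begin{cor}\label{summable}
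Theorem~\ref{char} holds for every connected network in which $\sum_{e\ni v}1/r(e)$ is finite for each vertex $v$.
\end{cor}

Section~\ref{sec:def} fixes the notation. We prove Theorem~\ref{char} in Section~\ref{sec:proof} and Corollary~\ref{summable} in Section~\ref{sec:cons}.

\section{Definitions and basic facts}\label{sec:def}

A \emph{network} $(G,r)$ consists of a multigraph $G=(V,E)$ and \emph{resistances} $r\colon E\to\mathbb{R}_{>0}$. Until Section~\ref{sec:cons}, $G$ is locally finite. A \emph{subnetwork} is a subgraph with the inherited resistances.

We direct each edge $e$, from its \emph{tail} $e^-$ to its \emph{head} $e^+$. A function $f\colon E\to\mathbb{R}$ is understood to change its sign at $e$ when $e$ is reversed, so we may choose the directions as we like. A \emph{potential} is a function $u\colon V\to\mathbb{R}$, and its \emph{gradient} is
\[
du(e):=\frac{u(e^+)-u(e^-)}{r(e)}.
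\]

\subsection{Kirchhoff's node law}

The \emph{accumulation} of $f\colon E\to\mathbb{R}$ at a vertex $v$ is inflow minus outflow:
\[
\acc_f(v):=\sum_{e^+=v}f(e)-\sum_{e^-=v}f(e).
\]
A potential $h$ is \emph{harmonic} if $\acc_{dh}(v)=0$ for all $v$; this is the usual mean-value property. A \emph{$v$-flow of intensity $I$} has accumulation $I$ at $v$ and $0$ at all other vertices.

\subsection{Energy}

The \emph{energy} of $f\colon E\to\mathbb{R}$ is $\sum_e r(e)f(e)^2$, and the energy of a potential is that of its gradient. The functions $f$ of finite energy form a Hilbert space $\mathcal{H}$ with inner product $\langle f,g\rangle:=\sum_e r(e)f(e)g(e)$. If $1_v$ denotes the indicator function of the vertex $v$, then $d1_v\in\mathcal{H}$, and the definitions give
\begin{equation}\label{acc}
\langle f,d1_v\rangle=\acc_f(v).
\end{equation}

As in \cite{C}, a network is \emph{transient} if it has a $v$-flow of finite energy and non-zero intensity for some vertex $v$. Contraction keeps parallel edges. So a potential on $G/A/B$ is the same as a potential on $G$ that is constant on $A$ and constant on $B$, and its energy is the same in both networks.

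The only theorem we quote is the existence of orthogonal projections.

\begin{lem}[{\cite[Theorem~4.11]{Rudin}}]\label{proj}
Let $K$ be a closed subspace of a Hilbert space. For every vector $g$ there is $k\in K$ with $\langle k,x\rangle=\langle g,x\rangle$ for all $x\in K$.
\end{lem}

\section{Proof of the main result}\label{sec:proof}

\begin{thmagain}
Let $(G,r)$ be a connected locally finite network. Then $(G,r)\notin\OHD$ if and only if it has vertex-disjoint transient subnetworks $A$ and $B$ for which some potential $\rho$ of finite energy on $G/A/B$ satisfies $\rho(A)\neq\rho(B)$.
\end{thmagain}

\begin{proof}[Proof of the forward implication]
Let $h$ be harmonic, non-constant and of finite energy. Choose adjacent vertices $a,b$ with $h(a)<h(b)$, and let $A$ and $B$ be induced by the disjoint sets $\{h\le h(a)\}$ and $\{h\ge h(b)\}$. The potential $\rho:=\min\{\max\{h,h(a)\},h(b)\}$ equals $h(a)$ on $A$ and $h(b)$ on $B$, and has finite energy because $|d\rho|\le|dh|$. It remains to show that $A$ is transient, since the same argument for $-h$ then applies to $B$.

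Direct the edges so that $dh\ge0$. As $h$ is harmonic, we can put
\[
m(v):=\sum_{e^+=v}dh(e)=\sum_{e^-=v}dh(e).
\]
The edge $ab$ shows that $m(a)>0$. Consider the random walk that leaves a vertex $v$ along an edge $e$ with tail $v$ with probability $dh(e)/m(v)$, and stops if $m(v)=0$. Let $p(v)$ be the probability that this walk, started at $v$, visits $a$; in particular $p(a)=1$. We claim that
\[
f(e):=p(e^+)\,dh(e)
\]
is an $a$-flow in $A$ of intensity $m(a)$. Its energy is finite, as $0\le f\le dh$.

Since $h$ increases along the walk, $p$ vanishes outside $A$. Thus $f(e)\ne0$ implies $h(e^-)<h(e^+)\le h(a)$. So $f$ is supported on the edges of $A$, and has no outflow at $a$. The inflow of $f$ at any vertex $v$ is $p(v)m(v)$, so $\acc_f(a)=m(a)$. For $v\neq a$, conditioning on the first step of the walk gives
\[
p(v)m(v)=\sum_{e^-=v}p(e^+)\,dh(e),
\]
where both sides are $0$ if $m(v)=0$. The right side is the outflow of $f$ at $v$, so $\acc_f(v)=0$.
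\end{proof}

For the converse we shall project onto $K:=\{du : u \text{ a potential of finite energy}\}$.

\begin{lem}\label{closed}
If $G$ is connected, then $K$ is a closed subspace of $\mathcal{H}$.
\end{lem}

\begin{proof}
Let $du_n\to k$ in $\mathcal{H}$, and hence on every edge. Adding constants, we may assume that all $u_n$ vanish at a fixed vertex. Summing along paths from that vertex shows that $u_n$ converges pointwise to a potential $u$, and then $k=du$.
\end{proof}

\begin{proof}[Proof of the backward implication]
Take an $a$-flow $f_a$ in $A$ and a $b$-flow $f_b$ in $B$, both of finite energy and scaled to intensity $1$, and extend them by zero to $E$. Let $\chi$ be the unit flow along any path from $a$ to $b$ in $G$; it has accumulation $-1$ at $a$, $1$ at $b$, and $0$ elsewhere. Then
\[
g:=f_a+\chi-f_b\in\mathcal{H}
\]
has accumulation $0$ at every vertex. Since $d\rho$ vanishes on the edges of $A$ and of $B$,
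\[
\langle g,d\rho\rangle=\langle\chi,d\rho\rangle=\rho(b)-\rho(a)\neq0.
\]
By Lemmas~\ref{proj} and~\ref{closed}, there is a potential $h$ of finite energy with $\langle dh,du\rangle=\langle g,du\rangle$ for all potentials $u$ of finite energy. Taking $u=1_v$ shows, by \eqref{acc}, that $h$ is harmonic. Taking $u=\rho$ shows that $h$ is not constant.
\end{proof}

The backward implication does not require $A$ and $B$ to be connected or induced. In the forward implication they can be made both, by passing to the components that contain $a$ and $b$.

\section{A consequence of the proof}\label{sec:cons}

\begin{coragain}
Theorem~\ref{char} holds for every connected network in which $\sum_{e\ni v}1/r(e)$ is finite for each vertex $v$.
\end{coragain}

\begin{proof}
We used local finiteness only to know that $d1_v\in\mathcal{H}$, and that the sums over the edges at a vertex $v$ make sense for functions $f\in\mathcal{H}$. The energy of $1_v$ is at most $\sum_{e\ni v}1/r(e)$, which is finite. By the Cauchy--Schwarz inequality,
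\[
\Bigl(\sum_{e\ni v}|f(e)|\Bigr)^2\le\langle f,f\rangle\sum_{e\ni v}\frac1{r(e)}<\infty .
\]
So these sums converge absolutely, and Sections~\ref{sec:def} and~\ref{sec:proof} apply unchanged.
\end{proof}

\end{document}
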